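\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\br}{\mathbf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title{Primes in tuples by an elementary method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that
$$
\liminf_{n\to\infty}\frac{p_{n+1}-p_n}{(\log p_n)^{\eps}}=0
\qquad\text{for every }\eps>0,
$$
where $p_1<p_2<\cdots$ are the primes, and of a corresponding statement
for arbitrary sets of shifts. This contains the three main theorems of
\emph{Primes in Tuples II} by Goldston, Pintz and Y{\i}ld{\i}r{\i}m.
The only facts about primes that we quote are the estimates of Chebyshev
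and Mertens. In particular, the Bombieri--Vinogradov theorem is not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $p_n$ be the $n$th prime. Goldston, Pintz and Y{\i}ld{\i}r{\i}m
showed in \cite{GPY1} that $p_{n+1}-p_n$ is infinitely often smaller than
any fixed positive multiple of $\log p_n$, and a brief proof of this was
given in \cite{GMPY}. A much longer argument in \cite{GPY2} led to
\begin{equation}\label{gpy}
\liminf_{n\to\infty}
\frac{p_{n+1}-p_n}{\sqrt{\log p_n}\,(\log\log p_n)^2}<\infty .
\end{equation}
Bounded gaps were later obtained by Zhang \cite{Zh}, and more simply by
Maynard \cite{May1} and Tao \cite{Tao}. See \cite{Gr} for the history,
and \cite{Pol,St} for some of the numerical refinements.

The simplest earlier route to \eqref{gpy} that we know is that of Maynard
and Tao. It consists of asymptotic formulas for two multidimensional
sieve sums, a lower bound in a variational problem, and the
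Bombieri--Vinogradov theorem. The last of these rests on the large sieve
and on the Siegel--Walfisz theorem, and so on the zeros of $L$-functions.

Here we keep the shape of the Maynard--Tao weights but need none of these
three ingredients. With $\theta(n)=\log n$ for prime $n$ and
$\theta(n)=0$ otherwise, all that we quote about primes is that for
large $x$
\begin{equation}\label{cheb}
0.92\,x\le\sum_{n\le x}\theta(n)\le 1.11\,x,
\qquad
\prod_{p\le x}\Big(1-\frac1p\Big)^{-1}\asymp\log x .
\end{equation}
These estimates are due to Chebyshev \cite{Ch} and Mertens \cite{Me}.
From them we derive the following sharper form of \eqref{gpy}.

\begin{theorem}\label{t1}
For every $\eps>0$,
\begin{equation}
\liminf_{n\to\infty}\frac{p_{n+1}-p_n}{(\log p_n)^{\eps}}=0 .
\end{equation}
\end{theorem}

What is new is the proof. Theorem \ref{t1} follows from \cite{Zh} or
\cite{May1}, and its extensions in the next section follow from
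\cite[Theorem 3.4]{May2}. Our argument does not reach bounded gaps. It
spends the room between bounded gaps and \eqref{gpy} on removing the
analytic number theory.

Section 2 states the general result, Theorem \ref{t2}, and draws its
consequences. In Section 3 we define the weights and explain where the
ideas come from. The two properties of the weights that we need are
Theorems \ref{t4} and \ref{t5} of Section 4. They are proved in
Sections 5--7 and combined in Section 8.

\subsection*{Notation}
The letter $p$ is reserved for primes, and $\mathcal P$ is the set of all
primes. We write $[S]$ for $1$ or $0$ according as $S$ is true or false,
and $L=\log N$. Implied constants are absolute, but $N$ is taken large in
terms of the fixed quantities $\eps,\nu,W$ introduced below, and $o(1)$
refers to $N\to\infty$ with these fixed.

\section{A more general form of Theorem \ref{t1}}

As in \cite{GPY2}, the primes may be sought in a translate of an
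arbitrary set.

\begin{theorem}\label{t2}
Let $\eps>0$, $\nu\in\mathbb N$ and $N\ge N_0(\eps,\nu)$. If
$\A\subseteq[1,N]$ is a set of at least $(\log N)^\eps$ integers, then
for some integer $n\in(N,2N]$ the set $n+\A$ contains at least $\nu+1$
primes.
\end{theorem}

Theorem 2 of \cite{GPY2} is the case $\nu=1$,
$|\A|\ge C\sqrt{\log N}(\log\log N)^2$, under an additional hypothesis
on real zeros of $L$-functions. Theorem \ref{t1} follows on using
$\eps/2$ in place of $\eps$ and taking
$\A=\{1,\dots,\lceil L^{\eps/2}\rceil\}$. The next statement contains
Theorem 3 of \cite{GPY2}.

\begin{theorem}\label{t3}
Let $\A\subseteq\mathbb N$ and $\eps>0$. If
$|\A\cap[1,N]|\ge(\log N)^\eps$ for infinitely many integers $N$, then
$(\mathcal P-\mathcal P)\cap(\A-\A)$ is infinite.
\end{theorem}

Indeed, fix $T\in\mathbb N$. For arbitrarily large $N$, some residue
class modulo $T$ contains at least $L^{\eps/2}$ elements of
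$\A\cap[1,N]$. By Theorem \ref{t2} the intersection contains a non-zero
multiple of $T$. Since $T$ is arbitrary, the intersection is infinite.

\section{Initial considerations}

Fix $0<\eps\le1$ and $W\in\mathbb N$, and put
\begin{equation}
K=\lfloor L^{\eps/2}\rfloor,\qquad s=\lceil L\rceil,\qquad
V=L^9,\qquad R=N^{1/100}.
\end{equation}
Let $h_1,\dots,h_K$ be any distinct integers in $[1,N]$, and set
\begin{equation}
\Delta=\prod_{i<j}|h_i-h_j|,\qquad
P=\prod_{V<p\le R,\ p\nmid\Delta}p .
\end{equation}
Note that $(W,P)=1$ for large $N$. If $p\mid P$, then the classes $-h_i$
modulo $p$ are distinct and $p>Ks$. We may therefore choose
\emph{pairwise disjoint} sets $C_{p,1},\dots,C_{p,K}$, each of $s$
residue classes modulo $p$, with $-h_i\in C_{p,i}$. Define
\begin{equation}\label{udef}
u_{p,i}(n)=\frac1s\,[n\in C_{p,i}]-[\,p\mid n+h_i\,].
\end{equation}
We also use the non-increasing function
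\begin{equation}
g(x)=\Big(1+K\,\frac{\log x}{\log R}\Big)^{-1}\quad(1\le x\le R),
\qquad g(x)=0\quad(x>R).
\end{equation}

For $0\le k\le K$ let $\D_k$ be the set of tuples $\br=(r_1,\dots,r_k)$
of positive integers whose product $|\br|=r_1\cdots r_k$ divides $P$.
(Thus $\D_0$ consists of the empty tuple.) Put
$$
g(\br)=\prod_{i=1}^k g(r_i),\qquad
u_{\br}=\prod_{i=1}^k\prod_{p\mid r_i}u_{p,i}.
$$
Our weight is the square of
\begin{equation}\label{fdef}
f(n)=\sum_{\br\in\D_k,\ |\br|\le R^2}g(\br)\,u_{\br}(n)
\end{equation}
for a suitable $k\in\{1,\dots,K\}$. Given a residue class $b$ modulo $W$,
let $\sum^*$ denote summation over $N<n\le2N$ with $n\equiv b\pmod W$.
Following \cite{GPY1}, we consider
\begin{equation}\label{Sdef}
S=\sums_n\bigg(\sum_{i=1}^k\theta(n+h_i)-\nu\log 3N\bigg)f(n)^2 .
\end{equation}
If $S>0$, then for some $n$ at least $\nu+1$ of the $n+h_i$ are prime.

Three features make $S$ easy to handle.

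First, $f$ ignores all primes up to $V$. It then correlates so weakly
with every non-principal character that a crude bound on the total size
of the character sums over primes suffices. No individual sum has to be
small. Ignoring these primes costs a factor $\log V\asymp\log L$, but the
Maynard--Tao construction gains $\log K\asymp\eps\log L$. The net loss is
a constant, which is repaid by the factor $W/\varphi(W)$ when $b$ is
chosen by the pigeonhole principle.

Second, the disjoint supports in \eqref{udef} make the $u_{\br}$ exactly
orthogonal. Bessel's inequality then replaces the asymptotic evaluation
of sieve sums, and no singular series appears.

Third, $k$ is chosen by a stopping rule. As a result no multidimensional
sum or integral has to be computed.

Much of the framework is borrowed. Weights indexed by tuples, the
truncated product of functions $1/(1+At)$, and the control of the
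truncation by a moment estimate are due to Maynard \cite{May1} and Tao
\cite{Tao}. Writing sieve weights in an orthogonal system is a form of
Selberg's diagonalization \cite{Se}, and products of local orthogonal
systems are used in Kowalski's account of the large sieve \cite{Ko}.
Raising the density of primes by a choice of residue classes occurs in
Maier's work on small gaps \cite{Mai}. In \cite{May2} one prime is left
out of the sieve to avoid one exceptional character, and our first device
may be seen as a wholesale version of this. For proofs of other results
on primes without zeros of $L$-functions, see \cite{MMT}.

\section{Two basic estimates}

Let $\E$ be the mean over all $n$ modulo $P$, and let $\E_i$ be the mean
over those $n$ modulo $P$ with $(n+h_i,P)=1$. Both results below are
uniform in $h_1,\dots,h_K$. The first concerns only residue classes.

\begin{theorem}\label{t4}
There is an absolute constant $c>0$ such that, for some
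$k\in\{1,\dots,K\}$,
\begin{equation}
\sum_{i=1}^k\E_i f^2\ \ge\ c\,\eps L\,\E f^2 .
\end{equation}
\end{theorem}

The second carries these means over to the integers and the primes.

\begin{theorem}\label{t5}
For $1\le i\le k\le K$ and every class $b$ modulo $W$,
\begin{align}
\sums_n f(n)^2&=(1+o(1))\,\frac NW\,\E f^2,\label{ints}\\
\sums_n\theta(n+h_i)f(n)^2
&=\big(\E_i f^2\big)\sums_n\theta(n+h_i)
+O\Big(\frac NL\,\E f^2\Big).\label{primes}
\end{align}
\end{theorem}

\section{Lemmas}

Define multiplicative functions $\sigma\le\tau$ on the divisors of $P$ by
$$
\sigma(p)=\frac{1-1/s}{p},\qquad \tau(p)=\frac{1-1/s}{p-1},
$$
and write $\sigma(\br)=\sigma(|\br|)$ and $\tau(\br)=\tau(|\br|)$.

\begin{lemma}\label{l1}
Let $\br,\br'\in\D_k$. Then
$\E(u_{\br}u_{\br'})=[\br=\br']\,\sigma(\br)$. If $r'_i=1$, then also
\begin{equation}\label{orth}
\E_i(u_{\br}u_{\br'})=[\,r_j=r'_j\text{ for all }j\ne i\,]\ \tau(\br).
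\end{equation}
\end{lemma}

\begin{proof}
By the Chinese remainder theorem both means factor over the primes
$p\mid P$. From \eqref{udef},
$$
\sum_{n\bmod p}u_{p,j}(n)=0,\qquad
\sum_{n\bmod p}u_{p,j}(n)^2=1-\frac1s,\qquad
u_{p,j}u_{p,j'}=0\quad(j\ne j').
$$
If $p$ divides exactly one of $r_j,r'_j$, then the factor of
$u_{\br}u_{\br'}$ at $p$ is $u_{p,j}$ or $0$, and has mean zero. This
gives the first assertion.

Passing to $\E_i$ deletes the class $-h_i$. On that class $u_{p,j}=0$ for
$j\ne i$, while $u_{p,i}=1/s-1$. Hence
$$
\E_i u_{p,j}=0,\quad \E_i u_{p,j}^2=\tau(p)\quad(j\ne i),
\qquad \E_i u_{p,i}=\tau(p).
$$
The factor $u_{p,i}^2$ does not occur when $r'_i=1$, so \eqref{orth}
follows in the same way.
\end{proof}

In particular,
\begin{equation}\label{pars}
\E f^2=\sum_{\br\in\D_k,\ |\br|\le R^2}g(\br)^2\sigma(\br)\ \ge\ 1 .
\end{equation}

\begin{lemma}\label{l2}
The sum $G=\sum_{r\mid P}g(r)\sigma(r)$ satisfies $KG\gg\eps L$.
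\end{lemma}

\begin{proof}
A divisor $r\le R$ of $P$ has at most $s/2$ prime factors, so
$\sigma(r)\ge1/(2r)$. Every $n\le R$ can be written as $rtd^2$, where
$r\mid P$ and $t$ is a product of distinct primes, each of which is at
most $V$ or divides $\Delta$. Since $g(n)\le g(r)$,
$$
\sum_{n\le R}\frac{g(n)}n
\ll G\prod_{p\le V}\Big(1+\frac1p\Big)
\prod_{p\mid\Delta,\ p>V}\Big(1+\frac1p\Big)\ll G\log L .
$$
Here we used \eqref{cheb} and the fact that $\Delta$ has at most
$K^2L\le V$ prime factors. On the other hand,
\[
\sum_{n\le R}\frac{g(n)}n\ge\int_1^R g(x)\,\frac{dx}x
=\frac{\log R}{K}\log(1+K)\gg\frac{\eps L\log L}{K}.\qedhere
\]
\end{proof}

The last lemma is a version of Vaughan's mean value theorem (\cite{Va},
\cite[Ch.~28]{Da}). We need it only for conductors up to a small power of
$N$. In that range periodicity does the work of the large sieve, and we
give the whole proof.

\begin{lemma}\label{l3}
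Let $\X$ be the set of primitive characters with conductor in $(1,Q]$,
where $Q=N^{1/20}$. For $x\le3N$,
\begin{equation}
\sum_{\chi\in\X}\Big|\sum_{n\le x}\theta(n)\chi(n)\Big|\ll NL^2 .
\end{equation}
\end{lemma}

\begin{proof}
As $|\X|\le Q^2$, replacing $\theta$ by von Mangoldt's function $\Lambda$
costs $O(Q^2N^{1/2}L)$. The left side then becomes
$\sum_{n\le x}\Lambda(n)v(n)$, where $v=\sum_{\chi\in\X}a_\chi\chi$ for
certain $a_\chi$ with $|a_\chi|=1$. Let $J$ be an interval of integers,
$d\in\mathbb N$ and $\chi,\chi'\in\X$. A non-principal character sums to
zero over a period, and $\chi\overline{\chi'}$ is non-principal unless
$\chi=\chi'$. Therefore
\begin{equation}\label{per}
\sum_{n\in J}v(dn)\ll Q^3,\qquad
\sum_{n\in J}\chi(n)\overline{\chi'(n)}
=[\chi=\chi']\,\rho_\chi|J|+O(Q^2),
\end{equation}
where $\rho_\chi\le1$ is the mean of $|\chi|^2$.

Let $U=N^{1/3}$, and let a subscript restrict the support of a function.
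Put $\beta=1*\Lambda_{>U}=\log-\,1*\Lambda_{\le U}$. Then
$0\le\beta(l)\le\log l$, and $\beta(l)=0$ for $l\le U$. From
$\Lambda_{>U}=\mu*\beta$ we get Vaughan's identity
$$
\Lambda=\Lambda_{\le U}+\mu_{\le U}*\log
-\,\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*\beta .
$$
By \eqref{per} and partial summation, the first three terms contribute
$O(U^2Q^3L)=O(N)$. The fourth contributes $O(L)$ sums
$$
T=\sum_{M<m\le2M}\mu(m)\sum_{l\le x/m}\beta(l)v(ml),
\qquad M\ge U,\quad Y:=3N/M\ge U .
$$
Apply Cauchy's inequality in $m$ and expand the square. For fixed
$l,l'\le Y$ and $\chi,\chi'$, the variable $m$ runs over an interval, so
\eqref{per} gives
$$
|T|^2\ll M\bigg(\sum_{M<m\le2M}\ \sum_{\chi\in\X}\rho_\chi
\Big|\sum_{l\le x/m}\beta(l)\chi(l)\Big|^2+Q^6Y^2L^2\bigg).
$$
By \eqref{per} again, the Gram matrix of the vectors
$(\chi(l))_{l\le Y}$, $\chi\in\X$, has absolute row sums at most
$Y+O(Q^4)\ll Y$, and hence has norm $O(Y)$. So for each $m$ the sum over
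$\chi$ is $\ll Y\sum_{l\le Y}\beta(l)^2\ll Y^2L^2$. Since $Q^6\le M$, we
obtain $T\ll MYL\ll NL$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t4}}

For $0\le j\le K$ put
$$
Z_j=\sum_{\br\in\D_j}g(\br)^2\sigma(\br),
$$
so that $Z_0=1$. Since $g^2\le g$, we have $Z_K\le GZ_{K-1}$. We may
therefore let $k$ be the \emph{least} integer in $[1,K]$ with
\begin{equation}\label{stop}
KZ_k\le 2kGZ_{k-1}.
\end{equation}
We claim that
\begin{equation}\label{half}
\sum_{\br\in\D_{k-1},\ |\br|\le R}g(\br)^2\sigma(\br)\ \ge\ \tfrac12Z_{k-1}.
\end{equation}
This is clear if $k=1$. If $k\ge2$, the inequality
$g(r)^2\log r/\log R\le g(r)/K$ shows that the terms of $Z_{k-1}$ with
$|\br|>R$ add up to at most
$$
\sum_{\br\in\D_{k-1}}g(\br)^2\sigma(\br)
\sum_{j=1}^{k-1}\frac{\log r_j}{\log R}
\le\frac{(k-1)G}{K}\,Z_{k-2}<\tfrac12Z_{k-1}.
$$
The last step holds by the minimality of $k$, and \eqref{half} follows.

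Now fix $i\le k$, and let $\br\in\D_k$ have $r_i=1$ and $|\br|\le R$.
Replacing $r_i$ by any $d\le R$ keeps the product at most $R^2$, so
\eqref{orth} gives
$$
\E_i(fu_{\br})=g(\br)\tau(\br)\sum_{d\mid P,\ (d,|\br|)=1}g(d)\tau(d).
$$
Since $g$ is non-increasing, the multiples of a prime $p\mid P$
contribute at most $\sigma(p)G\le G/V$ to $G$. As $|\br|$ has at most $L$
prime factors and $\tau\ge\sigma$, the sum over $d$ is at least
$G(1-L/V)\ge G/2$.

By \eqref{orth} these $u_{\br}$ are orthogonal with respect to $\E_i$,
and $\E_iu_{\br}^2=\tau(\br)$. Bessel's inequality and \eqref{half} yield
$$
\E_if^2\ \ge\sum_{r_i=1,\ |\br|\le R}\frac{\big(\E_i(fu_{\br})\big)^2}{\tau(\br)}
\ \ge\ \frac{G^2}4\sum_{r_i=1,\ |\br|\le R}g(\br)^2\sigma(\br)
\ \ge\ \frac{G^2}8\,Z_{k-1}.
$$
Summing over $i$ and using \eqref{stop} and \eqref{pars}, we find
$$
\sum_{i=1}^k\E_if^2\ \ge\ \frac{kG^2}8\,Z_{k-1}
\ \ge\ \frac{KG}{16}\,Z_k\ \ge\ \frac{KG}{16}\,\E f^2 .
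$$
Lemma \ref{l2} completes the proof. \qed

\section{Proof of Theorem \ref{t5}}

The terms of \eqref{fdef} with $|\br|=q$ add up to a function of period
$q$ and of absolute value at most $\prod_{p\mid q}\sum_j|u_{p,j}|\le1$.
Thus $f^2$ is a sum of at most $R^4$ pieces, each bounded by $1$ and each
with a period that divides $P$ and is at most $R^4$. These periods are
coprime to $W$, so
$$
\sums_nf(n)^2=\frac NW\,\E f^2+O(R^8).
$$
Since $\E f^2\ge1$, this proves \eqref{ints}.

For \eqref{primes} we expand in characters modulo $P$. If $(n+h_i,P)=1$,
and in particular if $n+h_i$ is a prime exceeding $N$, then
\begin{equation}\label{four}
f(n)^2=\sum_{\chi\bmod P}c_\chi\,\chi(n+h_i),\qquad
c_\chi=\E_i\big(f(n)^2\,\overline\chi(n+h_i)\big).
\end{equation}
The principal character gives the main term of \eqref{primes}. If $p$
divides the conductor of $\chi$ and $F$ has period $P/p$, then averaging
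over $n$ modulo $p$ shows that
\begin{equation}\label{van}
\E_i\big(F(n)\,\overline\chi(n+h_i)\big)=0 .
\end{equation}
Applied to the pieces of $f^2$, this gives $c_\chi=0$ whenever the
conductor exceeds $R^4$.

Next let $\chi$ be non-principal, and take one prime $p$ dividing its
conductor. Write $f=f_0+f_1$, where $f_1$ consists of the terms of
\eqref{fdef} in which $p$ divides $|\br|$. Deleting $p$ from such a tuple
is an at most $k$-to-one map, and it does not decrease $g(\br)$. So by
Lemma \ref{l1},
$$
\E f_1^2\le k\sigma(p)\,\E f^2\le L^{-8}\,\E f^2,
\qquad \E f_0^2\le\E f^2 .
$$
We use \eqref{van} with $F=f_0^2$, then Cauchy's inequality and the bound
$P/\varphi(P)\ll L$ from \eqref{cheb}, to get
\begin{equation}\label{small}
|c_\chi|\le\E_i|f^2-f_0^2|
\le\frac P{\varphi(P)}\,\E\big|f_1(f+f_0)\big|
\ll L^{-3}\,\E f^2 .
\end{equation}

We may assume $(b+h_i,W)=1$, since otherwise both sums in \eqref{primes}
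vanish. On detecting the class $b+h_i$ with the characters $\eta$ modulo
$W$, we see that the non-principal $\chi$ in \eqref{four} contribute at
most
$$
\max_{\eta}\ \sum_{\chi\text{ non-principal}}|c_\chi|\,
\bigg|\sum_{N+h_i<m\le2N+h_i}\theta(m)\,\eta(m)\chi(m)\bigg|
$$
in absolute value. Fix $\eta$. Because $(W,P)=1$ and $WR^4\le Q$, the
characters $\eta\chi$ that occur here with $c_\chi\ne0$ are induced by
distinct members of $\X$, and agree with them at all primes exceeding
$N$. By \eqref{small} and Lemma \ref{l3} the contribution is
$\ll L^{-3}\,\E f^2\cdot NL^2$, as required. \qed

\section{Proof of Theorem \ref{t2}}

We may suppose that $\eps\le1$. With the absolute constant $c$ of
Theorem \ref{t4}, use \eqref{cheb} to fix $W$ so that
\begin{equation}\label{W}
\frac W{\varphi(W)}>\frac{2\nu}{c\,\eps}.
\end{equation}
For each $h\in\A$, Chebyshev's bounds give
$$
\sum_{N<n\le2N}\theta(n+h)\ge0.92(2N+h)-1.11(N+h)\ge\frac N2 .
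$$
The $n$ that contribute lie in $\varphi(W)$ classes modulo $W$, so some
class $b(h)$ contributes at least $N/(2\varphi(W))$. For large $N$ we
have $|\A|\ge L^\eps\ge KW$. Hence there are distinct
$h_1,\dots,h_K\in\A$ for which $b(h_i)$ is one and the same class $b$,
and then
$$
\sums_n\theta(n+h_i)\ge\frac N{2\varphi(W)}\qquad(1\le i\le K).
$$
Form $f$ from these shifts, with the $k$ supplied by Theorem \ref{t4}.
By Theorems \ref{t4} and \ref{t5}, the sum \eqref{Sdef} satisfies
\begin{align*}
S&\ge\frac N{2\varphi(W)}\sum_{i=1}^k\E_if^2
-(\nu+o(1))\frac{NL}W\,\E f^2-O\Big(\frac{KN}L\,\E f^2\Big)\\
&\ge\Big(\frac{c\,\eps}{2\varphi(W)}-\frac\nu W+o(1)\Big)NL\,\E f^2 .
\end{align*}
By \eqref{W} and \eqref{pars} this is positive for
$N\ge N_0(\eps,\nu)$. So for some $n\in(N,2N]$ at least $\nu+1$ of the
numbers $n+h_i$ are prime. This establishes Theorem \ref{t2}, and with it
Theorems \ref{t1} and \ref{t3}. \qed

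\begin{thebibliography}{99}

\bibitem{Ch} P. L. Chebyshev, \emph{M\'emoire sur les nombres premiers},
J. Math. Pures Appl. \textbf{17} (1852), 366--390.

\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
Springer, 2000.

\bibitem{GMPY} D. A. Goldston, Y. Motohashi, J. Pintz and
C. Y. Y{\i}ld{\i}r{\i}m, \emph{Small gaps between primes exist},
Proc. Japan Acad. Ser. A \textbf{82} (2006), 61--65.

\bibitem{GPY1} D. A. Goldston, J. Pintz and C. Y. Y{\i}ld{\i}r{\i}m,
\emph{Primes in tuples I}, Ann. of Math. \textbf{170} (2009), 819--862.

\bibitem{GPY2} D. A. Goldston, J. Pintz and C. Y. Y{\i}ld{\i}r{\i}m,
\emph{Primes in tuples II}, Acta Math. \textbf{204} (2010), 1--47.
Theorem numbers refer to arXiv:0710.2728.

\bibitem{Gr} A. Granville, \emph{Primes in intervals of bounded length},
Bull. Amer. Math. Soc. \textbf{52} (2015), 171--222.

\bibitem{Ko} E. Kowalski, \emph{The principle of the large sieve},
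arXiv:math/0610021.

\bibitem{Mai} H. Maier, \emph{Small differences between prime numbers},
Michigan Math. J. \textbf{35} (1988), 323--344.

\bibitem{MMT} K. Matom\"aki, J. Merikoski and J. Ter\"av\"ainen,
\emph{Primes in arithmetic progressions and short intervals without
$L$-functions}, arXiv:2401.17570.

\bibitem{May1} J. Maynard, \emph{Small gaps between primes},
Ann. of Math. \textbf{181} (2015), 383--413.

\bibitem{May2} J. Maynard, \emph{Dense clusters of primes in subsets},
Compos. Math. \textbf{152} (2016), 1517--1554; arXiv:1405.2593.

\bibitem{Me} F. Mertens, \emph{Ein Beitrag zur analytischen
Zahlentheorie}, J. Reine Angew. Math. \textbf{78} (1874), 46--62.

\bibitem{Pol} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and
bounded intervals containing many primes}, Res. Math. Sci. \textbf{1}
(2014), Art.~12.

\bibitem{Se} A. Selberg, \emph{Lectures on sieves}, in Collected Papers,
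Vol.~II, Springer, 1991.

\bibitem{St} J. Stadlmann, \emph{Bounded gaps between primes},
arXiv:2608.31126.

\bibitem{Tao} T. Tao, \emph{Polymath8b: Bounded intervals with many
primes, after Maynard}, What's new (blog), 19 November 2013.

\bibitem{Va} R. C. Vaughan, \emph{An elementary method in prime number
theory}, Acta Arith. \textbf{37} (1980), 111--115.

\bibitem{Zh} Y. Zhang, \emph{Bounded gaps between primes},
Ann. of Math. \textbf{179} (2014), 1121--1174.

\end{thebibliography}

\end{document}
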